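\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[The lowest eigenvalue of NcHO]{The lowest eigenvalue of
non-commutative harmonic oscillators: a proof of simplicity by
completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Hiroshima and Sasaki that,
for $\alpha\ne\beta$, the non-commutative harmonic oscillator
$Q(\alpha,\beta)$ ($\alpha>0$, $\beta>0$, $\alpha\beta>1$) has a simple
lowest eigenvalue and an even ground state. It consists of completing two
squares, the Cauchy--Schwarz inequality and a Gaussian integral. It also
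shows that exactly one eigenvalue lies below
$\sqrt{\alpha\beta(\alpha\beta-1)}/(\alpha+\beta)$, which gives an
explicit spectral gap.
\end{abstract}
\maketitle

\section{Introduction}
Parmeggiani and Wakayama \cite{PW01,PW02} initiated the study of the
non-commutative harmonic oscillator
\begin{equation}
 Q=Q(\alpha,\beta)
 =A\otimes\left(-\frac12\frac{d^2}{dx^2}+\frac12x^2\right)
 +J\otimes\left(x\frac{d}{dx}+\frac12\right)
\end{equation}
in $\CC^2\otimes L^2(\RR)$, where
\[
 A=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 \alpha>0,\quad\beta>0,\quad\alpha\beta>1.
\]
These conditions on $\alpha$ and $\beta$ are always in force. As is well
known, $Q$ is self-adjoint on $D(Q)=\CC^2\otimes\mathscr D$, where
$\mathscr D=D(d^2/dx^2)\cap D(x^2)$, and its spectrum is discrete; see
\cite{Par10}. We write $E_0\le E_1\le\cdots$ for the eigenvalues, repeated
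according to multiplicity, and call the eigenvectors for $E_0$ ground
states. If $\alpha=\beta$, then $E_0=E_1$. Our subject is the theorem that
for $\alpha\ne\beta$ the ground state is even and unique up to a scalar.

Let us recall how this was established. Simplicity of $E_0$ was observed
numerically in \cite{NNW02}, and proved for large $\alpha\beta$ in
\cite{Par04} and on explicit parameter regions in \cite{HS13}. Wakayama
\cite{Wak13} showed that $E_0$ is simple provided that every ground state
is even. His criterion rests on the structure theory of degenerate
eigenvalues, and one of his proofs passes through Heun's equation.
Hiroshima and Sasaki \cite[Theorem 3.1]{HS14} then obtained the full
theorem. They verified Wakayama's hypothesis by a reflection argument,
regularity of eigenvectors and uniqueness for an initial value problem.
Later work offers another route. Nakahama \cite{Nak24} transformed the
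eigenvalue equation of $Q$ into that of a two-photon quantum Rabi model
whose parameters depend on the eigenvalue. For that model Hiroshima and
Shirai \cite[Corollary 4.2]{HSh24} derived uniqueness of the ground state
from a Feynman--Kac formula and a positivity improving semigroup.

The proof given here uses neither Wakayama's criterion nor a
Perron--Frobenius argument, and needs no information on solutions of the
eigenvalue equation. Put
\begin{equation}\label{Lambda}
 \Lambda=\frac{\sqrt{\alpha\beta(\alpha\beta-1)}}{\alpha+\beta}.
\end{equation}
We show that the quadratic form of $Q-\Lambda$ is non-negative on a
hyperplane containing all odd vectors, and negative at one explicit vector.
Simplicity and evenness follow together, and so does
$E_0<\Lambda\le E_1$.

Several ingredients are known. Rescaling by $A^{1/2}$ to reach a pair of
ordinary oscillators is a standard device; see \cite{PW02},
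\cite[Section 2.3]{HSh24} and \cite{Nak24}. Lemma~\ref{squares} combines it
with the usual factorization of an oscillator. The inequality $E_0<\Lambda$
is contained in Parmeggiani's bound \cite[Theorem 8.2.1]{Par10}, and is
reproved in Lemma~\ref{negative}. Counting ground states through their
overlap with the vacuum is an idea used in \cite{HS13}, under restrictions
on $\alpha$ and $\beta$. The step that we have not found in the literature
is Lemma~\ref{nonnegative}.

The plan is as follows. In Section~\ref{sec.squares} we complete the
squares. In Section~\ref{sec.simple} we prove the theorem. In
Section~\ref{sec.remarks} we read off a bound on $E_1-E_0$.

\section{Decomposition of $Q(\alpha,\beta)-\Lambda$ into squares}
\label{sec.squares}
Let $\alpha\ne\beta$. The unitary matrix $J$ preserves parity and
$J^{-1}Q(\alpha,\beta)J=Q(\beta,\alpha)$, so we may and do assume that
$\alpha<\beta$. With $a=\frac1{\sqrt2}(x+\frac d{dx})$ and
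$a^*=\frac1{\sqrt2}(x-\frac d{dx})$ we have
\begin{equation}\label{Qa}
 Q=A\left(a^*a+\frac12\right)+\frac J2(aa-a^*a^*),
\end{equation}
and $\|a^*f\|^2=\|af\|^2+\|f\|^2$ for $f\in\mathscr D$. Set
\[
 q=\sqrt{\alpha\beta}-\sqrt{\alpha\beta-1},\qquad
 \delta=\frac{\beta-\alpha}{2(\alpha+\beta)}.
\]
Both numbers lie in $(0,1)$, and
\begin{equation}\label{q}
 1+q^2=2q\sqrt{\alpha\beta},\qquad 1-q^2=2q\sqrt{\alpha\beta-1}.
\end{equation}
A vector $u\in D(Q)$ will always be written as
\[
 u=\begin{pmatrix}f/\sqrt\alpha\\ g/\sqrt\beta\end{pmatrix},
 \qquad f,g\in\mathscr D.
\]

\begin{lemma}\label{squares}
For every $u\in D(Q)$,
\begin{equation}\label{key}
\begin{split}
 (1+q^2)\,(u,(Q-\Lambda)u)
 ={}&\|af+qa^*g\|^2+\|ag-qa^*f\|^2\\
 &-\delta(1-q^2)\left(\|f\|^2-\|g\|^2\right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\|f\|^2+\|g\|^2$ and $R=\Re\{(af,a^*g)-(ag,a^*f)\}$. By \eqref{Qa},
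\[
 (u,Qu)=\|af\|^2+\|ag\|^2+\frac S2+\frac{R}{\sqrt{\alpha\beta}},
\]
while expanding the squares gives
\[
 \|af+qa^*g\|^2+\|ag-qa^*f\|^2
 =(1+q^2)\left(\|af\|^2+\|ag\|^2\right)+q^2S+2qR.
\]
Hence, by \eqref{q},
\begin{equation}\label{form}
 (1+q^2)(u,Qu)=\|af+qa^*g\|^2+\|ag-qa^*f\|^2+(1-q^2)\frac S2.
\end{equation}
By \eqref{q} again, $(1+q^2)\Lambda=(1-q^2)\alpha\beta/(\alpha+\beta)$, so
that
\begin{equation}\label{norm}
\begin{split}
 (1+q^2)\Lambda\|u\|^2
 &=(1-q^2)\frac{\beta\|f\|^2+\alpha\|g\|^2}{\alpha+\beta}\\
 &=(1-q^2)\left\{\frac S2+\delta\left(\|f\|^2-\|g\|^2\right)\right\}.
\end{split}
\end{equation}
Subtracting \eqref{norm} from \eqref{form} gives \eqref{key}.
\end{proof}

\section{Simplicity and evenness}\label{sec.simple}
The following is \cite[Theorem 3.1]{HS14}, with the separating value
$\Lambda$ added.

\begin{theorem}\label{main}
If $\alpha\ne\beta$, then $E_0<\Lambda\le E_1$. In particular $E_0$ is a
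simple eigenvalue of $Q(\alpha,\beta)$. Moreover, the ground state is even.
\end{theorem}

We prepare two lemmas on the sign of \eqref{key}. Let $\ket n$, $n\ge0$, be
the orthonormal basis of Hermite functions, so that
$\ket0=\pi^{-1/4}e^{-x^2/2}$, $a\ket n=\sqrt n\,\ket{n-1}$ and
$a^*\ket n=\sqrt{n+1}\,\ket{n+1}$. For $f\in L^2(\RR)$ we write
$f=\sum_{n\ge0}f_n\ket n$ and set $f_{-1}=0$.

\begin{lemma}\label{nonnegative}
If $u\in D(Q)$ and $f_0=0$, then $(u,(Q-\Lambda)u)\ge0$.
\end{lemma}

\begin{proof}
Let $h=af+qa^*g$. Then $h_n=\sqrt{n+1}\,f_{n+1}+q\sqrt n\,g_{n-1}$ for
$n\ge0$. We divide by $\sqrt{n+1}$ and apply the Cauchy--Schwarz inequality
with the unit vector $(\sqrt{1-q^2},q)$, to get
\[
 |f_{n+1}|^2\le\left(|h_n|+q|g_{n-1}|\right)^2
 \le\frac{|h_n|^2}{1-q^2}+|g_{n-1}|^2.
\]
Since $f_0=0$, summation over $n\ge0$ yields
$(1-q^2)(\|f\|^2-\|g\|^2)\le\|h\|^2$. Thus the right-hand side of
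\eqref{key} is at least $(1-\delta)\|h\|^2\ge0$.
\end{proof}

\begin{lemma}\label{negative}
There exists $u\in D(Q)$ such that $(u,(Q-\Lambda)u)<0$.
\end{lemma}

\begin{proof}
Let $\zeta=(1-iq)/(1+iq)$, so that $\Re\zeta=(1-q^2)/(1+q^2)>0$. Let $f$
and $g$ be the real and imaginary parts of the Schwartz function
$\varphi(x)=e^{-\zeta x^2/2}$. We have
$\sqrt2\,a\varphi=(1-\zeta)x\varphi$ and
$\sqrt2\,a^*\varphi=(1+\zeta)x\varphi$, whence $a\varphi=iq\,a^*\varphi$.
The real and imaginary parts of this equation are $af=-qa^*g$ and
$ag=qa^*f$. So the first two terms on the right-hand side of \eqref{key}
vanish. The last term is negative, because
\begin{equation}\label{gauss}
 \|f\|^2-\|g\|^2=\Re\int_\RR e^{-\zeta x^2}dx
 =\Re\sqrt{\frac\pi\zeta}=\sqrt{\frac{\pi}{1+q^2}}>0.
\end{equation}
Here the principal square root of $1/\zeta$ is $(1+iq)/\sqrt{1+q^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
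Let $\mathscr G$ be the span of the eigenvectors of $Q$ with eigenvalues
less than $\Lambda$. By Lemma~\ref{negative}, $\mathscr G\ne\{0\}$. Every
non-zero $u\in\mathscr G$ satisfies $(u,(Q-\Lambda)u)<0$, so by
Lemma~\ref{nonnegative} the linear functional $u\mapsto f_0$ is injective
on $\mathscr G$. Therefore $\dim\mathscr G=1$, that is,
$E_0<\Lambda\le E_1$.

Let $u\in\mathscr G$. Since $Q$ commutes with the reflection $x\mapsto-x$,
the odd vector $u(x)-u(-x)$ belongs to $\mathscr G$. The functional
vanishes on it because $\ket0$ is even. Hence this vector is zero, and $u$
is even.
\end{proof}

\section{Concluding remarks}\label{sec.remarks}
The proof also bounds the spectral gap. For the vector $u$ of
Lemma~\ref{negative} we have $S=\|\varphi\|^2=\sqrt{\pi(1+q^2)/(1-q^2)}$.
Dividing \eqref{form} by \eqref{norm} and using \eqref{gauss}, we find
\[
 E_0\le\frac{(u,Qu)}{\|u\|^2}=\frac{\Lambda}{1+\eta},\qquad
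 \eta=\frac{|\alpha-\beta|}{\alpha+\beta}\,\frac{\sqrt{1-q^2}}{1+q^2};
\]
compare \cite[Theorem 8.2.1]{Par10}. Together with $E_1\ge\Lambda$ this
gives
\[
 E_1-E_0\ge\frac{\eta}{1+\eta}\,\Lambda>0\qquad(\alpha\ne\beta).
\]
The bound $E_1\ge\Lambda$ becomes an equality on the diagonal
$\alpha=\beta$, where $E_0=E_1=\frac12\sqrt{\alpha^2-1}=\Lambda$.

\end{document}
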